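\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\Scal}{Scal}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of stability for sign-changing solutions]{A short proof of stability for sign-changing solutions to critical elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(M,g)$ be a closed, locally conformally flat manifold of dimension $n\ge7$. Premoselli and V\'etois proved that $H^1$-bounded families of possibly sign-changing solutions to $\Delta_gu+hu=|u|^{2^*-2}u$ are precompact in $C^2(M)$ when $h$ tends in $C^1(M)$ to a function which is nowhere equal to $\frac{n-2}{4(n-1)}\Scal_g$. We give a short proof of this theorem which involves no bubble decomposition and no blow-up analysis. The Pohozaev identity yields a reverse H\"older inequality on every small ball. This leads to a differential inequality for the averages of a solution over concentric balls, which can be integrated down to radius zero when $n\ge7$.
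\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Throughout this article, $(M,g)$ is a smooth, compact Riemannian manifold without boundary, of dimension $n\ge3$ and scalar curvature $\Scal_g$. We write $\Delta_g:=-\divergence_g\nabla$, $2^*:=\frac{2n}{n-2}$ and $c_n:=\frac{n-2}{4(n-1)}$. Given a potential $h_0\in C^1(M)$, the stability problem for the critical equation
\begin{equation}\label{IntroEq1}
\Delta_gu+h_0u=|u|^{2^*-2}u\quad\text{in }M
\end{equation}
asks whether solutions $u_\eps\in C^2(M)$ to the perturbed equations
\begin{equation}\label{IntroEq2}
\Delta_gu_\eps+h_\eps u_\eps=|u_\eps|^{2^*-2}u_\eps\quad\text{in }M
\end{equation}
can become unbounded in $L^\infty(M)$ as $h_\eps\to h_0$, while remaining bounded in $H^1(M)$. No condition is imposed on the sign of $u_\eps$.

\smallskip
For positive solutions, the role of the condition $h_0\ne c_n\Scal_g$ in this problem was established by Druet \cite{Dr}; the book by Hebey \cite{He} gives an account of this theory. For sign-changing solutions, Devillanova and Solimini \cite{DS} obtained uniform bounds for the Brezis--Nirenberg problem in Euclidean domains of dimension $n\ge7$. V\'etois \cite{V} adapted their method to locally conformally flat manifolds with $h_0<c_n\Scal_g$. Premoselli and V\'etois \cite{PV} then proved the result on these manifolds for both signs of $h_0-c_n\Scal_g$.

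\subsection{The stability result}

Our purpose is to give a short proof of the latter result, which reads as follows:

\begin{theorem}[Premoselli and V\'etois {\cite[Theorem~1.1]{PV}}]\label{Th1}
Assume that $n\ge7$ and that $(M,g)$ is locally conformally flat. Let $(h_\eps)_{0<\eps\ll1}$ converge in $C^1(M)$, as $\eps\to0$, to a function $h_0$ satisfying
\begin{equation}\label{Th1Eq1}
h_0(x)\ne c_n\Scal_g(x)\quad\forall x\in M.
\end{equation}
If $(u_\eps)_{0<\eps\ll1}$ is bounded in $H^1(M)$ and $u_\eps$ solves \eqref{IntroEq2} for each $\eps$, then a subsequence of $(u_\eps)_\eps$ converges in $C^2(M)$ as $\eps\to0$.
\end{theorem}

Examples in \cite{PV} show that neither \eqref{Th1Eq1} nor the condition $n\ge7$ can be removed.

\smallskip
The earlier proofs of results of this type follow one of two routes. Both start from Struwe's decomposition \cite{St} of a blowing-up sequence into bubbles. Both end with a Pohozaev identity on a ball of radius comparable to $\sqrt\mu$, where $\mu$ is the scale of the least concentrated bubble, and most of the work goes into bounding the solution near the boundary of this ball. In \cite{PV}, this bound comes from Premoselli's pointwise description of bubble trees \cite{P}. Carletti and Premoselli \cite{CP} recently took the same route for polyharmonic equations in domains. In \cite{DS,V}, the bound comes from a bootstrap in auxiliary integral norms which depend on $\mu$, followed by estimates on annuli that avoid the bubbles; see Cao, Peng and Yan \cite{CPY} and Bhakta, Biswas and Das \cite{BBD} for later versions of this method.

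\subsection{A local estimate}

We replace all of this with an estimate for a single solution in a Euclidean ball. We let $B_r$ be the ball of center $0$ and radius $r$ in $\R^n$, $\Delta:=-\sum_i\partial_i^2$ be the Euclidean Laplacian and $\fint$ denote the average with respect to the Lebesgue measure.

\begin{theorem}\label{Th2}
For every $n\ge7$ and $A\ge1$, there exists $\delta=\delta(n,A)>0$ with the following property. Let $R>0$, $a\in C^1(\overline{B_R})$ and $v\in C^2(\overline{B_R})$ satisfy
\begin{equation}\label{Th2Eq1}
\Delta v+av=|v|^{2^*-2}v\quad\text{in }B_R
\end{equation}
and
\begin{equation}\label{Th2Eq2}
\frac1A\le|a|\le A\ \text{ and }\ |\nabla a|\le A\ \text{ in }B_R,\qquad\int_{B_R}|v|^{2^*}dx\le A.
\end{equation}
If $K$ is a number such that
\begin{equation}\label{Th2Eq3}
1+\fint_{B_R}|v|\,dx\le K\quad\text{and}\quad R^{n-6}K^4\le\delta,
\end{equation}
then $|v(0)|\le2^{n+1}K$.
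\end{theorem}

The energy is not assumed to be small here. Theorem~\ref{Th1} follows because averages over balls of a fixed radius pass to the weak limit. Apart from the Sobolev inequality and linear elliptic estimates, the only analytic result that we quote is the classical fact that an individual $H^1$ solution to \eqref{IntroEq1} is bounded.

\smallskip
The mechanism behind Theorem~\ref{Th2} is as follows. Since $a$ stays away from zero, the Pohozaev identity gives
$$\bigg(\fint_{B_r}v^2dx\bigg)^{1/2}\le\frac Cr\fint_{B_{2r}}|v|\,dx$$
for \emph{all} small $r$. When $n\ge7$, we have $2^*-1<2$, so this inequality controls the average of the nonlinear term. The average $m(r)$ of $\sqrt{1+v^2}$ over $B_r$ then satisfies
$$-m'(r)\le Cr^{-\frac4{n-2}}\,m(2r)^{2^*-1}.$$
The weight $r^{-4/(n-2)}$ is integrable at $0$, again because $n\ge7$, and this keeps $m$ bounded as $r\to0$.

\smallskip
The closest earlier argument is that of Devillanova and Solimini \cite{DS}, in the form given by V\'etois \cite{V}. We take three ideas from it: choosing an annulus free of concentration by counting, using an energy estimate on this annulus to control the boundary terms of a local Pohozaev identity, and estimating the means of $|v|$ by viewing it as a subsolution. Absorbing the critical term where the energy is small goes back to Trudinger \cite{T} and Brezis and Kato \cite{BK}, and testing with a power of a cutoff function is a standard device. What appears to be new is to apply the Pohozaev identity at every scale and to feed the outcome back into the estimate of the means. This makes both the decomposition into bubbles and the bootstrap unnecessary.

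\subsection{Organization of the article}

We prove Theorem~\ref{Th2} in Section~\ref{Sec2} and deduce Theorem~\ref{Th1} from it in Section~\ref{Sec3}.

\section{Proof of Theorem~\ref{Th2}}\label{Sec2}

In this section, $C$, $C_1$ and $C_2$ denote positive constants depending only on $n$ and $A$, and the value of $C$ may change from line to line. We let $K_n$ be a constant such that the Sobolev inequality $\|f\|_{L^{2^*}}\le K_n\|\nabla f\|_{L^2}$ holds for all $f\in C^1_c(\R^n)$.

\smallskip
We first find an annulus on which the energy is controlled by the $L^1$ norm.

\begin{lemma}\label{Lem1}
Let $b\in C^0(\overline{B_2})$ and $v\in C^2(\overline{B_2})$ satisfy $|b|\le A$ and $\Delta v+bv=|v|^{2^*-2}v$ in $B_2$, and $\int_{B_2}|v|^{2^*}dx\le A$. Then there exists $\chi\in C^\infty_c(B_2)$ such that $\chi\ge0$, $\chi=1$ in $B_1$ and
\begin{equation}\label{Lem1Eq1}
\int_{B_2}|\nabla\chi|\big(|\nabla v|^2+v^2+|v|^{2^*}\big)dx\le CL^2,\quad\text{where }L:=\int_{B_2}|v|\,dx.
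\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem1}]
Fix an integer $N=N(n,A)$ such that $K_n^2(A/N)^{2/n}\le1/2$, and cut $B_2\setminus B_1$ into $N$ concentric annuli of width $1/N$. One of them, say $S$, satisfies $\int_S|v|^{2^*}dx\le A/N$. Choose radial cutoff functions $\chi\in C_c^\infty(B_2)$ and $\eta\in C^\infty_c(S)$ with values in $[0,1]$ and $|\nabla\chi|+|\nabla\eta|\le C$, such that $\chi=1$ in $B_1$, $\nabla\chi$ is supported in the middle third of $S$, and $\eta=1$ in this middle third. Define
$$f:=\eta^{\frac{n+2}2}v\quad\text{and}\quad D:=\int_S|\nabla f|^2dx.$$
The H\"older and Sobolev inequalities and the choice of $S$ give
\begin{equation}\label{Lem1Eq2}
\int_S|v|^{2^*-2}f^2dx\le\Big(\frac AN\Big)^{\frac2n}\|f\|_{L^{2^*}}^2\le\frac D2.
\end{equation}
Since $\eta^nv^2=|f|^{\frac{2n}{n+2}}|v|^{\frac4{n+2}}$, the same inequalities, now with the conjugate exponents $\frac{n+2}{n-2}$ and $\frac{n+2}4$, give
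\begin{equation}\label{Lem1Eq3}
\int_S\eta^nv^2dx\le\|f\|_{L^{2^*}}^{\frac{2n}{n+2}}L^{\frac4{n+2}}\le CD^{\frac n{n+2}}L^{\frac4{n+2}}.
\end{equation}
We now test the equation with $\eta^{n+2}v$. In view of the identity
$$|\nabla f|^2=\big\langle\nabla v,\nabla(\eta^{n+2}v)\big\rangle+\Big(\frac{n+2}2\Big)^2\eta^n|\nabla\eta|^2v^2,$$
together with $|b|f^2\le A\eta^nv^2$, \eqref{Lem1Eq2} and \eqref{Lem1Eq3}, we find
$$D\le\int_S|v|^{2^*-2}f^2dx+C\int_S\eta^nv^2dx\le\frac D2+CD^{\frac n{n+2}}L^{\frac4{n+2}}.$$
Hence $D\le CL^2$, and so the left-hand sides of \eqref{Lem1Eq2} and \eqref{Lem1Eq3} are also at most $CL^2$. Since $\eta=1$ and $f=v$ in the middle third of $S$, these three bounds give \eqref{Lem1Eq1}.
\end{proof}

Combining Lemma~\ref{Lem1} with the Pohozaev identity \cite{Po}, we obtain the reverse H\"older inequality:

\begin{lemma}\label{Lem2}
Assume that $R\le A^{-2}$ and that $a\in C^1(\overline{B_R})$ and $v\in C^2(\overline{B_R})$ satisfy \eqref{Th2Eq1} and \eqref{Th2Eq2}. Then
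\begin{equation}\label{Lem2Eq1}
\fint_{B_r}v^2dx\le\frac C{r^2}\bigg(\fint_{B_{2r}}|v|\,dx\bigg)^2\quad\forall r\in(0,R/2].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem2}]
For $y\in\overline{B_2}$, let $\hat v(y):=r^{\frac{n-2}2}v(ry)$ and $b(y):=r^2a(ry)$. The functions $\hat v$ and $b$ satisfy the assumptions of Lemma~\ref{Lem1}, and we let $\chi$ be the resulting cutoff function. Consider the $C^1$ vector field
$$P:=Z\,\nabla\hat v-\Big(\frac12|\nabla\hat v|^2+\frac12b\hat v^2-\frac1{2^*}|\hat v|^{2^*}\Big)y,\quad\text{where }Z:=\langle\nabla\hat v,y\rangle+\frac{n-2}2\hat v.$$
Direct differentiation gives
\begin{gather*}
\langle\nabla Z,\nabla\hat v\rangle=\frac12\divergence\big(|\nabla\hat v|^2y\big),\qquad Z|\hat v|^{2^*-2}\hat v=\frac1{2^*}\divergence\big(|\hat v|^{2^*}y\big),\\
Zb\hat v=\frac12\divergence\big(b\hat v^2y\big)-q\hat v^2,\quad\text{where }q:=b+\frac12\langle\nabla b,y\rangle.
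\end{gather*}
Since $\divergence(Z\nabla\hat v)=\langle\nabla Z,\nabla\hat v\rangle+Z\big(b\hat v-|\hat v|^{2^*-2}\hat v\big)$ by the equation, it follows that
\begin{equation}\label{Lem2Eq2}
\divergence P=-q\hat v^2\quad\text{in }B_2.
\end{equation}
By \eqref{Th2Eq2} and since $r\le1/(2A^2)$, we have
$$|q|\ge r^2\Big(\frac1A-rA\Big)\ge\frac{r^2}{2A}\quad\text{in }B_2.$$
In particular, the continuous function $q$ has constant sign in $B_2$. Moreover, $|P|\le C\big(|\nabla\hat v|^2+\hat v^2+|\hat v|^{2^*}\big)$ in $B_2$. Integrating \eqref{Lem2Eq2} against $\chi$ and applying \eqref{Lem1Eq1}, we conclude that
$$\frac{r^2}{2A}\int_{B_1}\hat v^2dy\le\bigg|\int_{B_2}\chi q\hat v^2dy\bigg|=\bigg|\int_{B_2}\langle P,\nabla\chi\rangle\,dy\bigg|\le C\bigg(\int_{B_2}|\hat v|\,dy\bigg)^2.$$
Both sides are homogeneous of degree $2$ in $\hat v$, so this is \eqref{Lem2Eq1}.
\end{proof}

The assumption $n\ge7$ has not been used so far. It enters in the next proof.

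\begin{proof}[Proof of Theorem~\ref{Th2}]
We take $\delta\le A^{-2(n-6)}$. Since $K\ge1$, \eqref{Th2Eq3} then implies $R\le A^{-2}\le1$, so Lemma~\ref{Lem2} applies. Define
$$w:=\sqrt{1+v^2}\quad\text{and}\quad m(r):=\fint_{B_1}w(ry)\,dy\quad\forall r\in[0,R].$$
Thus $m\in C^1([0,R])$, $m\ge1$, $m(0)=w(0)\ge|v(0)|$, and $m(r)$ is the average of $w$ over $B_r$ when $r>0$. By \eqref{Th2Eq1} and since $w\ge\max(1,|v|)$,
$$\Delta w=\frac vw\,\Delta v-\frac{|\nabla v|^2}{w^3}\le|\Delta v|\le(1+A)\,w^{2^*-1}.$$
Writing $x=-\frac12\nabla(r^2-|x|^2)$ and integrating by parts, we obtain
$$-m'(r)=-\frac1r\fint_{B_r}\langle\nabla w,x\rangle\,dx=\frac1{2r}\fint_{B_r}\big(r^2-|x|^2\big)\Delta w\,dx\le Cr\fint_{B_r}w^{2^*-1}dx.$$
For $r\in(0,R/2]$, Lemma~\ref{Lem2} and the inequality $m(2r)/r\ge1$ give
$$\fint_{B_r}w^2dx=1+\fint_{B_r}v^2dx\le C\,\frac{m(2r)^2}{r^2}.$$
Since $2^*-1<2$, H\"older's inequality now yields
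\begin{equation}\label{Th2Eq4}
-m'(r)\le C_1\,r\,\Big(\frac{m(2r)}r\Big)^{2^*-1}=C_1\,r^{-\frac4{n-2}}\,m(2r)^{2^*-1}\quad\forall r\in(0,R/2].
\end{equation}

It remains to integrate \eqref{Th2Eq4}. As $w\le1+|v|$, \eqref{Th2Eq3} gives $m(R)\le K$, and so $m\le2^nK$ in $[R/2,R]$. Suppose that $m(0)>2^{n+1}K$, and let $s\in(0,R/2)$ be the largest number such that $m(s)=2^{n+1}K$. Then $m\le2^{n+1}K$ in $[s,R]$. Integrating \eqref{Th2Eq4} from $s$ to $R/2$ and using $\frac4{n-2}<1$, we find
\begin{align*}
2^nK\le m(s)-m(R/2)&\le C_1\big(2^{n+1}K\big)^{2^*-1}\int_0^Rr^{-\frac4{n-2}}dr\\
&=C_2K\big(R^{n-6}K^4\big)^{\frac1{n-2}}\le C_2\,\delta^{\frac1{n-2}}K.
\end{align*}
This is impossible if we also choose $\delta$ so that $C_2\,\delta^{1/(n-2)}<2^n$. For such a $\delta$, we therefore have $|v(0)|\le m(0)\le2^{n+1}K$.
\end{proof}

\section{Proof of Theorem~\ref{Th1}}\label{Sec3}

We use the following regularity result of Trudinger \cite{T} (see also Brezis and Kato \cite{BK} and Hebey \cite[Theorem~2.15]{He}): \emph{if $n\ge3$, $h_0\in C^1(M)$ and $u_0\in H^1(M)$ is a weak solution to \eqref{IntroEq1}, then $u_0\in L^\infty(M)$.} This is a qualitative statement about one function, which requires none of the assumptions of Theorem~\ref{Th1}.

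\begin{proof}[Proof of Theorem~\ref{Th1}]
Take any sequence $\eps_\alpha\to0$ and write $u_\alpha$ and $h_\alpha$ for $u_{\eps_\alpha}$ and $h_{\eps_\alpha}$. After extracting a subsequence, $u_\alpha$ converges to some function $u_0$ weakly in $H^1(M)$ and strongly in $L^2(M)$. As $2^*-1<2$, the right-hand side of \eqref{IntroEq2} converges in $L^1(M)$. Hence $u_0$ is a weak solution to \eqref{IntroEq1}, and so $u_0\in L^\infty(M)$.

\smallskip
Fix $x_0\in M$. By local conformal flatness, and after a dilation of the coordinates, there is a chart centered at $x_0$, whose image contains $\overline{B_2}$, in which $g=\Lambda^{2^*-2}\delta_0$, where $\delta_0$ is the Euclidean metric and $\Lambda$ is smooth and positive. In this chart, we define
$$v_\alpha:=\Lambda u_\alpha,\quad v_0:=\Lambda u_0\quad\text{and}\quad a_\alpha:=\Lambda^{2^*-2}(h_\alpha-c_n\Scal_g).$$
The conformal covariance formula $\Delta(\Lambda u)=\Lambda^{2^*-1}(\Delta_gu+c_n\Scal_gu)$ turns \eqref{IntroEq2} into
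$$\Delta v_\alpha+a_\alpha v_\alpha=|v_\alpha|^{2^*-2}v_\alpha\quad\text{in }B_2.$$
By \eqref{Th1Eq1}, the $C^1$ convergence of $h_\alpha$ and the $H^1$ bound on $u_\alpha$, there exists $A\ge1$ such that, for all large $\alpha$,
$$\frac1A\le|a_\alpha|\le A\ \text{ and }\ |\nabla a_\alpha|\le A\ \text{ in }B_2,\qquad\int_{B_2}|v_\alpha|^{2^*}dx\le A.$$
Set $K:=2+\|v_0\|_{L^\infty(B_2)}$ and fix $R\in(0,1)$ such that $R^{n-6}K^4\le\delta(n,A)$. Since $R$ does not depend on $\alpha$ and $v_\alpha\to v_0$ in $L^1(B_2)$, for all large $\alpha$ we have
$$\sup_{\xi\in B_1}\bigg(1+\fint_{\xi+B_R}|v_\alpha|\,dx\bigg)\le1+\|v_0\|_{L^\infty(B_2)}+\frac{\|v_\alpha-v_0\|_{L^1(B_2)}}{|B_R|}\le K.$$
Theorem~\ref{Th2}, applied in each of the balls $\xi+B_R$, gives $|v_\alpha|\le2^{n+1}K$ in $B_1$ for all large $\alpha$. Thus $(u_\alpha)_\alpha$ is uniformly bounded in a neighborhood of $x_0$. Since $x_0$ is arbitrary and $M$ is compact, $(u_\alpha)_\alpha$ is bounded in $L^\infty(M)$.

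\smallskip
By the $W^{2,p}$ estimates with $p>n$ (see \cite[Theorem~9.11]{GT}), $(u_\alpha)_\alpha$ is then bounded in $C^1(M)$, and therefore so is $\Delta_gu_\alpha=|u_\alpha|^{2^*-2}u_\alpha-h_\alpha u_\alpha$. The Schauder estimates (see \cite[Chapter~6]{GT}) give a bound in $C^{2,1/2}(M)$, and the Arzel\`a--Ascoli theorem provides a subsequence which converges in $C^2(M)$. This completes the proof of Theorem~\ref{Th1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD} M. Bhakta, N. Biswas and P. Das, \emph{Brezis--Nirenberg problems for mixed local-nonlocal operators with superlinear perturbations: compactness and applications}, preprint (2026), arXiv:2605.25157.

\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. (9) \textbf{58} (1979), 137--151.

\bibitem{CPY} D. Cao, S. Peng and S. Yan, \emph{Infinitely many solutions for $p$-Laplacian equation involving critical Sobolev growth}, J. Funct. Anal. \textbf{262} (2012), 2861--2902.

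\bibitem{CP} L. Carletti and B. Premoselli, \emph{A priori bounds for energy-bounded solutions of critical polyharmonic equations}, preprint (2026), arXiv:2605.29690.

\bibitem{DS} G. Devillanova and S. Solimini, \emph{Concentration estimates and multiple solutions to elliptic problems at critical growth}, Adv. Differential Equations \textbf{7} (2002), 1257--1280.

\bibitem{Dr} O. Druet, \emph{From one bubble to several bubbles: the low-dimensional case}, J. Differential Geom. \textbf{63} (2003), 399--473.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{He} E. Hebey, \emph{Compactness and stability for nonlinear elliptic equations}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, Z\"urich, 2014.

\bibitem{Po} S. I. Pohozaev, \emph{Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$}, Soviet Math. Dokl. \textbf{6} (1965), 1408--1411.

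\bibitem{P} B. Premoselli, \emph{A priori estimates for finite-energy sign-changing blowing-up solutions of critical elliptic equations}, arXiv:2111.02470.

\bibitem{PV} B. Premoselli and J. V\'etois, \emph{Stability and instability results for sign-changing solutions to second-order critical elliptic equations}, J. Math. Pures Appl. (9) \textbf{167} (2022), 257--293.

\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. \textbf{187} (1984), 511--517.

\bibitem{T} N. S. Trudinger, \emph{Remarks concerning the conformal deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 265--274.

\bibitem{V} J. V\'etois, \emph{Multiple solutions for nonlinear elliptic equations on compact Riemannian manifolds}, Internat. J. Math. \textbf{18} (2007), 1071--1111.

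\end{thebibliography}

\end{document}
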